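\documentclass[a4paper,UKenglish,numberwithinsect]{lipics-v2021}
\usepackage{amsmath,amssymb}
\nolinenumbers

\newcommand{\names}{\mathbb{A}}
\newcommand{\Fail}{\mathsf{Fail}}
\newcommand{\Inc}{\mathsf{Inc}}
\newcommand{\rk}{\mathsf{rk}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\bx}{\mathsf{Box}}
\newcommand{\ins}[1]{\mathsf{#1}}
\newcommand{\stR}{\mathsf{R}}
\newcommand{\stP}{\mathsf{P}}
\newcommand{\stN}{\mathsf{N}}
\newcommand{\PSPACE}{\mathrm{PSPACE}}
\newcommand{\seq}{\subseteq}
\newcommand{\res}{{\restriction}}
\newcommand{\nw}[1]{{|}#1}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{expl}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\title{A Classification of Inclusion Problems for Nominal Automata with Register Storage}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}

\begin{document}
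\maketitle

\begin{abstract}
Language inclusion is undecidable for nondeterministic register automata, but becomes decidable under certain restrictions on the use of registers. Examples are the restriction to one register, over finite words, and the name allocation discipline of regular nondeterministic nominal automata (RNNAs). We model a register discipline as a \emph{storage}: an arbitrary deterministic register automaton, driven by a nondeterministic finite control. For every storage we classify the problem whether a given register automaton is included in a given automaton with this storage. Over infinite words, the problem is $\PSPACE$-complete if the storage is \emph{polar}, and undecidable otherwise. Over finite words, it is $\PSPACE$-complete for polar storages, decidable but not primitive recursive for non-polar \emph{rectangular} storages, and undecidable for all others. Both conditions concern the register contents from which a sequence of instructions fails. Polar storages give a model with elementary inclusion that properly extends B\"uchi RNNAs. Among the models whose storages can be run in parallel, there are exactly two maximal decidable ones over infinite words, and B\"uchi RNNAs are one of them.
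\end{abstract}

\section{Introduction}

Automata over infinite alphabets describe systems that handle identifiers, nonces or other resources. Checking a system against a specification means deciding language inclusion, and for nondeterministic register automata this is impossible~\cite{NSV04}. Decidability has been regained by limiting what the specification may do with its registers. It may be confined to a single register. This works over finite words~\cite{KF94}, with non-primitive recursive complexity, and fails over infinite words~\cite{DL09}. It may be denied inequality tests~\cite{KT06,KRV18}. Or it may follow the \emph{name allocation} discipline of RNNAs~\cite{SKMW17}, where the input can be required to differ from a stored name only if that name is used again. Urbat, Hausmann, Milius and Schr\"oder~\cite{UHMS21} show that name allocation keeps inclusion elementary even over infinite words, and they attribute the low complexity to this restriction.

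These results do not tell where the border lies. Is name allocation one of many disciplines that work? Can it be strengthened? Are there other cases like that of one register? We answer these questions by classifying all disciplines of the following kind. A \emph{storage} $S$ is any deterministic register automaton whose input labels are regarded as instructions. An \emph{$S$-automaton} is a nondeterministic finite automaton that issues instructions to $S$, with the current input name as their argument, and blocks when an instruction fails. The disciplines above are particular storages. Our main result (Theorem~\ref{thm:main}) determines the status of the inclusion of a register automaton in an $S$-automaton, for every fixed~$S$:
\begin{center}
\begin{tabular}{l|l|l}
storage & finite words & infinite words\\\hline
polar & $\PSPACE$-complete & $\PSPACE$-complete\\
rectangular, not polar & decidable, not primitive recursive & undecidable\\
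neither & undecidable & undecidable
\end{tabular}
\end{center}
Roughly, a storage is \emph{polar} if its current contents can be tested for equalities, or for boundedly many inequalities, but not for both together. It is \emph{rectangular} if, apart from boundedly many exceptional names, its registers are tested independently of each other.

The classification has two consequences for name allocation. First, B\"uchi RNNAs can be extended. One may alternate name allocation with phases of single-use inequality tests, and inclusion stays elementary for any number of registers. Second, no extension survives if storages can be run in parallel, which is the usual way of obtaining closure under intersection. There are then exactly two maximal decidable classes over infinite words, and one of them accepts precisely the languages of B\"uchi RNNAs (Section~\ref{sec:relation}).

For polar storages we cut a counterexample at every position so that only boundedly many names cross the cut. Linear algebra selects the names to keep, and ordinal ranks ensure that infinitely many cuts do not create an accepting run. For the lower bounds nothing is known about the storage except that it violates a condition. We extract gadgets from an extremal family of violations, and use them in a way that is sound even for gadgets outside this family.

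\subparagraph*{Related Work}
The closest results are those on RNNAs~\cite{SKMW17,UHMS21} and on one-register automata~\cite{KF94,DL09}. They concern individual storages, and our proofs build on them. The final step of the algorithm for polar storages is the encoding by bar strings known from session automata~\cite{BHLM14} and RNNAs. The algorithm for rectangular storages extends the well-quasi-order argument for one register, and one of our reductions adapts that of Demri and Lazi\'c~\cite{DL09}. Name allocation has since been extended to trees~\cite{PS24}, alternation~\cite{FHMSU25} and explicit deallocation~\cite{PMS26}; equality-only languages are studied in~\cite{FMU23}. Bj\"orklund, Martens and Schwentick~\cite{BMS08} found that containment of conjunctive queries over data trees is undecidable when the larger query mixes equalities and inequalities, and decidable when it does not. Single-use registers, mainly for deterministic devices, appear in~\cite{BS20}.

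Unambiguous register automata also have decidable inclusion~\cite{MQ19,BFKM24}. They restrict the control rather than the storage, and lie outside our classification. The separation of control and storage is classical~\cite{Scott67,EH93}. Our selection of representatives follows the linear-algebra proofs of set-pair inequalities~\cite{Lovasz77,Frankl82}, and our ranks are progress measures in the sense of Klarlund~\cite{Klarlund91}.

\section{Preliminaries: Register Automata}

Fix a countably infinite set $\names$ of \emph{names}. A \emph{data word} over a finite set $\Sigma$ of \emph{labels} is a finite or infinite word over $\Sigma\times\names$. Finite permutations of $\names$ act on all objects built from names, and a relation is \emph{equivariant} if it is invariant under this action.

\begin{defn}
A \emph{register automaton} $A$ has finitely many \emph{locations}, each with a finite set of \emph{registers}. A \emph{configuration} consists of a location and an injective map $c$ from its registers to $\names$; we usually just write $c$. The transitions $c\xrightarrow{(\sigma,a)}c'$ form an equivariant relation, given by one representative per orbit. There is an initial location without registers, and a set of final locations. We write $L_*(A)$ for the accepted finite words and $L_\omega(A)$ for the infinite words accepted under the B\"uchi condition. The \emph{degree} $\deg(A)$ is the largest number of registers of a location. The automaton is \emph{non-guessing} if in every transition each name of $c'$ is $a$ or occurs in~$c$.
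\end{defn}

These are the nondeterministic orbit-finite automata of~\cite{BKL14}, presented with registers. Objects are called \emph{disjoint} if they have no name in common. A set of injective $m$-tuples of names is a \emph{sunflower} if its members agree on some set of coordinates and are pairwise disjoint on the remaining ones. We need a variant of the Erd\H{o}s--Rado lemma~\cite{ER60}.

\begin{lemma}\label{lem:sunflower}
Every set of more than $(m^2n)^m$ injective $m$-tuples contains a sunflower with $n$ members.
\end{lemma}
\begin{proof}
Take a maximal subset of pairwise disjoint tuples. If it has at least $n$ members, we are done. Otherwise it contains fewer than $mn$ names, and every tuple contains one of them. So more than $(m^2n)^{m-1}$ tuples have the same name in the same coordinate. Delete this coordinate and use induction on $m$.
\end{proof}

An \emph{incrementing counter automaton} is a finite automaton whose transitions increment, decrement or zero-test one of finitely many counters, which may also grow spontaneously. Thus a \emph{run} is a path $t_1t_2\cdots$ from the initial state together with valuations $n_0,n_1,\ldots$ of the counters in $\mathbb N$, subject to the following conditions. We have $n_{i+1}(j)\ge n_i(j)+1$ if $t_{i+1}$ increments $j$, $n_{i+1}(j)\ge n_i(j)-1$ if it decrements $j$, and $n_{i+1}(j)\ge n_i(j)$ otherwise. Moreover $n_i(j)=0$ if $t_{i+1}$ tests $j$ for zero.

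\begin{theorem}[Demri and Lazi\'c~\cite{DL09}]\label{thm:dl}
For incrementing counter automata, the existence of a run to a final state is not primitive recursive, and the existence of a run that visits final states infinitely often is undecidable.
\end{theorem}

\section{Automata with Register Storage}

\begin{defn}[Storage]
A \emph{storage} $S$ is a non-guessing register automaton in which all locations are reachable and each configuration has at most one transition per letter. Its labels form a set $\Gamma$ of \emph{instructions}, and its final locations play no role. An \emph{instruction word} $v\in(\Gamma\times\names)^*$ \emph{fails from} a configuration $c$ if $S$ has no run on $v$ from $c$.
\end{defn}

By equivariance, every configuration of a storage is reachable.

\begin{defn}[$S$-automaton]
An \emph{$S$-automaton} $B$ has a finite set $Q$ of control states, an initial state, a set $F\seq Q$ of final states, and a finite set of transitions in $Q\times\Sigma\times\Gamma^*\times Q$. The transition $(q,\sigma,\gamma_1\cdots\gamma_l,q')$ reads a letter $(\sigma,a)$ and \emph{issues} the instruction word $(\gamma_1,a)\cdots(\gamma_l,a)$, where $l=0$ is allowed. A data word is accepted if it is read by a path of transitions from the initial state such that
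\begin{enumerate}
\item no finite prefix of the path issues a word that fails from the initial configuration, and
\item the path ends in $F$ (for finite words) or visits $F$ infinitely often (for infinite words).
\end{enumerate}
A \emph{state} of $B$ is a pair $(q,c)$ of a control state and a configuration of $S$. We denote by $\Inc_*(S)$ the problem of deciding $L_*(A)\seq L_*(B)$ for a given register automaton $A$ and a given $S$-automaton $B$ over the same labels. The problem $\Inc_\omega(S)$ is defined likewise.
\end{defn}

\begin{expl}\label{ex:storages}
The first three storages below have $k$ registers, initially empty. The location records which of them are empty and which hold equal names.
\begin{enumerate}
\item \emph{Unrestricted registers} $\stR_k$. The instruction $\ins{store}_i(a)$ writes $a$ to register $i$. The instructions $\ins{eq}_i(a)$ and $\ins{neq}_i(a)$ succeed if register $i$ holds $a$, or a name other than $a$, respectively. Every non-guessing register automaton of degree $k$ is equivalent to an $\stR_k$-automaton.
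\item \emph{Name allocation} $\stP_k$. The instruction $\ins{new}_i(a)$ empties any register holding $a$ and then writes $a$ to register $i$. The instruction $\ins{use}_i(a)$ succeeds if register $i$ holds $a$.
\item \emph{Single-use inequality} $\stN_k$. This has the instructions $\ins{store}_i$ and $\ins{neq}_i$ of $\stR_k$, except that $\ins{neq}_i$ empties register $i$ after the test.
\item \emph{Phases} $S\oplus T$. This storage behaves as one of $S$ and $T$ at a time, initially as $S$. Instructions of the other one fail. Two further instructions discard the current configuration and start $S$ or $T$ afresh.
\end{enumerate}
\end{expl}

\begin{rem}[B\"uchi RNNAs]\label{rem:rnna}
A \emph{bar string} is a word of plain letters $z$ and binding letters $\nw z$, where $z\in\names$. A B\"uchi RNNA~\cite{UHMS21} accepts infinite bar strings. Its data language is obtained by closing under renaming of bound names and erasing the bars. We assume that the initial state has empty support, and we allow letters to carry labels.

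A finite B\"uchi automaton over bar strings with names from a $k$-element set $Z$ can be read as a $\stP_k$-automaton that issues $\ins{new}_z$ for $\nw z$ and $\ins{use}_z$ for $z$. These automata accept exactly the data languages of B\"uchi RNNAs. Indeed, up to renaming of bound names, a B\"uchi RNNA is equivalent to its finite restriction to a suitable $Z$~\cite[Sections~4 and~6]{UHMS21}. A data word arises from a bar string iff every plain position carries the name of its binder and no binder in between carries this name, which is what $\stP_k$ checks. Conversely, the states $(q,c)$ of such a $\stP_k$-automaton form a B\"uchi RNNA if we let transitions empty registers at will, and this does not change the language.
\end{rem}

Appending an infinite tail with a new label reduces $\Inc_*(S)$ to $\Inc_\omega(S)$ in polynomial time. In both problems the left-hand automaton can be simplified.

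\begin{lemma}\label{lem:echo}
Every instance $(A,B)$ can be turned in polynomial time into an equivalent instance $(A',B')$ with $A'$ non-guessing. Moreover, one can compute a $\stP_k$-automaton equivalent to $A'$, where $k=2\deg(A)+1$.
\end{lemma}
\begin{proof}
Represent a transition $c\xrightarrow{(\sigma,a)}c'$ of $A$ by a block of letters whose labels record its orbit. The block first lists the names of the transition that do not occur in $c$. It then lists all names of the transition, with $a$ marked. The automaton $A'$ accepts the representations of accepting runs of $A$, and $B'$ simulates $B$ on the marked letters. A $\stP_k$-automaton for $A'$ issues $\ins{new}$ on the first list, for distinct registers not used for $c$, and $\ins{use}$ on the second. The second list succeeds only if the new names differ from each other and from those of $c$.
\end{proof}

\section{The Notions of Polarity and Rectangularity}

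Fix a storage $S$ with set $P$ of locations and degree at most $k\ge1$. As in the name-dropping construction of~\cite{UHMS21}, we consider configurations in which some names have been forgotten.

\begin{defn}
A \emph{partial configuration} $r$ consists of a location and a partial injective map from its registers to $\names$. Partial configurations at the same location are ordered by extension, written $r\seq s$. An instruction word $v$ \emph{fails from} $r$ if it fails from the configuration obtained by filling the remaining registers with distinct names that occur neither in $r$ nor in $v$. We write $\Fail(v)$ for the set of partial configurations from which $v$ fails. Extensions of $r$ are \emph{disjoint over $r$} if no name outside $r$ occurs in two of them.
\end{defn}

By equivariance, the choice of filling is irrelevant. For the same reason, removing from $r$ a name that does not occur in $v$ does not affect whether $r\in\Fail(v)$.

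\begin{defn}\label{def:polar}
The storage $S$ is
\begin{enumerate}
\item \emph{convex} if $r\seq s\seq t$ and $r,t\in\Fail(v)$ imply $s\in\Fail(v)$;
\item \emph{bounded} if there is $D$ such that every $\Fail(v)$ has at most $D$ minimal elements at each location;
\item \emph{polar} if it is convex and bounded;
\item \emph{rectangular} if there is $D\ge2$ with the following property. Whenever configurations $c_1,\ldots,c_D\in\Fail(v)$ extend $r$ and are disjoint over $r$, and $j\notin\dom(r)$ is a register, then $c_1[j:=c_2(j)]\in\Fail(v)$.
\end{enumerate}
We call $S$ \emph{monotone} if every $\Fail(v)$ is downward closed, and \emph{antitone} if every $\Fail(v)$ is upward closed.
\end{defn}

Monotone storages are polar, with $D=1$. Our main result reads as follows.

\begin{theorem}\label{thm:main}
Let $S$ be a storage.
\begin{enumerate}
\item If $S$ is polar, then $\Inc_*(S)$ and $\Inc_\omega(S)$ are $\PSPACE$-complete.
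\item If $S$ is not polar, then $\Inc_\omega(S)$ is undecidable and $\Inc_*(S)$ is not primitive recursive.
\item $\Inc_*(S)$ is decidable if and only if $S$ is polar or rectangular.
\end{enumerate}
\end{theorem}

\begin{expl}\label{ex:classes}
\begin{enumerate}
\item The storage $\stR_1$ is rectangular because its degree is $1$. It is not bounded, as the words $\ins{neq}_1(a_1)\cdots\ins{neq}_1(a_n)$ show.
\item The word $\ins{eq}_1(a)\,\ins{neq}_2(b)$ of $\stR_2$ fails from $\emptyset$ and from $\{1\mapsto a,2\mapsto b\}$, but not from $\{1\mapsto a\}$. So $\stR_2$ is not convex.
\item The storage $\stP_k$ is monotone, since a forgotten name behaves like an empty register. For $k\ge2$ it is not rectangular, because of $\ins{use}_1(a)\,\ins{use}_2(b)$.
\item In $\stN_k$ the initial content of each register is tested at most once. So $\Fail(v)$ is upward closed, and at each location it has at most $k$ minimal elements, each with at most one name. Hence $\stN_k$ is polar. It is also rectangular: if $k+1$ extensions of $r$ that are disjoint over $r$ lie in $\Fail(v)$, then so does $r$, and with it every extension.
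\item The operation $\oplus$ preserves polarity and rectangularity. At a given location, $\Fail(v)$ either contains everything or is the failure set of the part of $v$ before the first restart.
\end{enumerate}
\end{expl}

Thus $\stP_k\oplus\stN_k$ is polar, and $\stR_1\oplus\stN_k$ is rectangular. Urbat et al.\ separate B\"uchi RNNAs from deterministic nominal Muller automata by the languages `some name occurs infinitely often' and `the word is not eventually constant'. The first is not deterministic and the second is not accepted by any B\"uchi RNNA~\cite[Section~7]{UHMS21}. Both are accepted with the storage $\stP_1\oplus\stN_1$.

\section{Decidability of Inclusion}

By Lemma~\ref{lem:echo} we assume in this section that $A$ is non-guessing.

\subsection{Polar Storages}

Let $S$ be polar with bound $D$. Say that $c$ \emph{clashes with} $v$ if $r\in\Fail(v)$ for some $r\seq c$. Whether all members of a large set of configurations clash with $v$ can be tested on a few of them, which do not depend on $v$.

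\begin{lemma}\label{lem:rep}
Let $c_1,\ldots,c_n$ be configurations at one location. Among them there are at most $\binom{D+k}{k}$ \emph{representatives} such that, for all $v$ and $i$, if every representative $c_j$ with $j\le i$ clashes with $v$, then so does $c_i$.
\end{lemma}
\begin{proof}
Identify the names with distinct rational numbers. Consider the polynomials of degree at most $D$ with one variable $x_j$ per register $j$. They form a vector space of dimension at most $\binom{D+k}{k}$, on which evaluation at a configuration is a linear functional. Let $c_i$ be a representative if its functional is not in the span of the earlier ones.

Suppose that $c_i$ does not clash with $v$. For each minimal $r\in\Fail(v)$ at this location, choose $j_r\in\dom(r)$ with $c_i(j_r)\ne r(j_r)$. The polynomial $f=\prod_r(x_{j_r}-r(j_r))$ vanishes at all configurations that clash with $v$, but not at $c_i$. Hence $f(c_j)\ne0$ for some representative $c_j$ with $j\le i$, and this $c_j$ does not clash with $v$.
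\end{proof}

Next we measure how far $B$ is from accepting. Let $T$ be a prefix-closed set of finite paths of transitions of $B$. Call $T$ \emph{well-founded} if no infinite path that visits $F$ infinitely often has all its prefixes in $T$. In this case $T$ has an ordinal rank
\[
\rk(T)=\sup\{\rk(\pi^{-1}T)+1:\pi\in T\text{ is nonempty and ends in }F\},
\]
where $\pi^{-1}T=\{\pi':\pi\pi'\in T\}$. We use two properties.
\begin{description}
\item[(R1)] If the transition $t$ is in $T$, then $\rk(t^{-1}T)\le\rk(T)$, strictly so if $t$ ends in $F$.
\item[(R2)] If $T\seq T_1\cup\cdots\cup T_l$ with all $T_i$ well-founded, then $T$ is well-founded and $\rk(T)\le\max_i\rk(T_i)$.
\end{description}
The first is immediate. For the second, an infinite path with all prefixes in $T$ has all prefixes in one $T_i$. The bound follows by induction on the maximum, since $\pi^{-1}T$ is covered by the sets $\pi^{-1}T_i$ with $\pi\in T_i$.

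For an infinite word $w$ and a state $\xi=(q,c)$, let $T(w,n,\xi)$ be the set of finite paths from $q$ that read $w$ from position $n+1$ on and issue a word that does not fail from $c$. The automaton $B$ rejects $w$ iff $T(w,n,\xi)$ is well-founded for each of the finitely many states $\xi$ reachable on the first $n$ letters. We then write $\rk(w,n,\xi)$ for its rank.

Let $K\seq\names$ be finite. To \emph{split $w$ at $n$, keeping $K$}, apply to all positions after $n$ an injection $\theta\colon\names\to\names$ that fixes $K$ pointwise and sends all other names to names not occurring in the first $n$ letters.

\begin{lemma}\label{lem:split}
Suppose that $B$ rejects $w$, and let $n\in\mathbb N$. There is a set $K_0$ of at most $k\,|Q|\,|P|\binom{D+k}{k}$ names with the following property. If $w'$ is a split of $w$ at $n$ keeping some $K\supseteq K_0$, then $B$ rejects $w'$, and $\rk(w',n,\xi)\le\rk(w,n,\xi)$ for all $\xi$ reachable on the first $n$ letters.
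\end{lemma}
\begin{proof}
For each control state $q$ and location $p$, list the reachable states $(q,c_1),(q,c_2),\ldots$ at $p$ in order of nondecreasing rank, and choose representatives by Lemma~\ref{lem:rep}. Let $K_0$ consist of the names of all representatives. By (R2) it suffices to show that
\[
T(w',n,(q,c_i))\seq\bigcup_{j\le i}T(w,n,(q,c_j)).
\]
Take a path from $q$ that issues $v$ on $w$ and $v'=\theta v$ on $w'$, and suppose that $v$ fails from all of $c_1,\ldots,c_i$. We show that $v'$ fails from $c_i$.

Let $s\res K$ be the restriction of $s$ to the registers holding names from $K$. If all names of $s$ occur in the first $n$ letters, then those outside $K$ do not occur in $v'$. Therefore
\begin{equation}\label{eq:restrict}
s\in\Fail(v')\quad\text{iff}\quad s\res K\in\Fail(v).
\end{equation}
Each representative $c_j$ with $j\le i$ satisfies $c_j\res K=c_j$, so it lies in $\Fail(v')$. By Lemma~\ref{lem:rep} there is $r\seq c_i$ in $\Fail(v')$, and $r\res K\in\Fail(v)$ by~\eqref{eq:restrict}. Since $r\res K\seq c_i\res K\seq c_i$ and $c_i\in\Fail(v)$, convexity gives $c_i\res K\in\Fail(v)$. Thus $c_i\in\Fail(v')$ by~\eqref{eq:restrict}.
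\end{proof}

A word has \emph{width} at most $W$ if, for every $n$, at most $W$ names occur both in its first $n$ letters and later.

\begin{proposition}\label{prop:width}
If $L_\omega(A)\setminus L_\omega(B)$ is nonempty, then it contains a word of width at most $W=\deg(A)+k\,|Q|\,|P|\binom{D+k}{k}$.
\end{proposition}
\begin{proof}
Take $w_0\in L_\omega(A)\setminus L_\omega(B)$ with an accepting run of $A$. Obtain $w_n$ by splitting $w_{n-1}$ at $n$, keeping the set $K_0$ of Lemma~\ref{lem:split} and the names held by $A$ after $n$ steps. Applying $\theta$ to the rest of the run of $A$ gives a run on $w_n$ through the same locations. The first $n$ letters and steps do not change afterwards. So the words converge to a word $w_\infty$, which $A$ accepts. In $w_n$ at most $W$ names cross position $n$, and later splits add no such names. Hence $w_\infty$ has width at most $W$.

Suppose that $B$ accepts $w_\infty$ through the states $\xi_0,\xi_1,\ldots$, and put $\rho_n=\rk(w_n,n,\xi_n)$. The words $w_n$ and $w_\infty$ agree on their first $n+1$ letters. By Lemma~\ref{lem:split} and (R1),
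\[
\rho_{n+1}\le\rk(w_n,n+1,\xi_{n+1})\le\rho_n,
\]
and the second inequality is strict whenever $\xi_{n+1}$ is final. This yields an infinite descending sequence of ordinals, a contradiction.
\end{proof}

Words of bounded width can be coded over a finite alphabet. Let $Z$ be a finite set of names, called \emph{slots}. A labelled bar string over $Z$ is \emph{decoded} as follows. Initially the slots are assigned distinct names. The letter $\nw z$ assigns to $z$ a name never used before and outputs it, and the letter $z$ outputs the name currently assigned to $z$.

For non-guessing $A$, define a finite automaton $\widehat A$ whose states are the partial configurations of $A$ with names in $Z$. To read $(\sigma,z)$, it fills the undefined registers with names outside $Z$, takes a transition of $A$ on $(\sigma,z)$, and restricts the result to $Z$. To read $(\sigma,\nw z)$, it first removes $z$ from its state and then does the same. Undefined registers stand for names that have lost their slot and will not occur again. Hence $\widehat A$ accepts a bar string iff $A$ accepts its decoding. The same construction on the states $(q,c)$ of $B$ gives $\widehat B$.

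\begin{theorem}\label{thm:polar}
If $S$ is polar, then $\Inc_*(S)$ and $\Inc_\omega(S)$ are $\PSPACE$-complete.
\end{theorem}
\begin{proof}
Take $W+1$ slots. Up to injective renaming, every word of width at most $W$ is a decoding: when a name first occurs, at most $W$ slots hold names that are still needed. By Proposition~\ref{prop:width},
\[
L_\omega(A)\seq L_\omega(B)\quad\text{iff}\quad L_\omega(\widehat A)\seq L_\omega(\widehat B).
\]
The B\"uchi automaton $\widehat B$ has at most $|Q|\,|P|\,(W+2)^k$ states, which is polynomial for fixed $S$. So both $\widehat A$ and the complement of $\widehat B$ have states of polynomial size and can be explored in polynomial space~\cite{SVW87}. Emptiness of their product is therefore in $\PSPACE$. Hardness holds for $\Inc_*(S)$ already when $B$ issues no instructions, by universality of finite automata.
\end{proof}

If $k$ is part of the input, then for the storages $\stP_k\oplus\stN_k$ the automaton $\widehat B$ has singly exponential size, and the algorithm runs in exponential space.

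\subsection{Rectangular Storages}

Let $S$ be rectangular with bound $D$, and put $E=D+k^2+k$. A set $Y$ of configurations at one location is \emph{rich} if it is a singleton, or if all its members extend some $r$ and $E$ of them are disjoint over $r$. Let $\bx(Y)$ be the set of configurations $c$ at this location with $c(j)\in\{y(j):y\in Y\}$ for every register $j$.

\begin{lemma}\label{lem:box}
\begin{enumerate}
\item Every finite set of configurations at one location is, effectively, a union of at most $(k^2E)^k$ rich sets.
\item If $Y\seq\Fail(v)$ is rich, then $\bx(Y)\seq\Fail(v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
\begin{enumerate}
\item Suppose that $Y$ consists of extensions of $r$ and is not rich. A maximal subset that is disjoint over $r$ has fewer than $kE$ names outside $r$, and every member of $Y$ contains one of them. So $Y$ is a union of at most $k^2E$ sets, in each of which one more register is constant. Start with $r=\emptyset$ and iterate at most $k$ times.
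\item Let $Y$ be rich via $r$, and let $c\in\bx(Y)$. For each register $j\notin\dom(r)$ choose $y_j\in Y$ with $y_j(j)=c(j)$. Of the $E$ disjoint members of $Y$, at least $D+k$ are disjoint over $r$ from all $y_j$. Choose among them a different $t_j$ for each $j$, and keep $D$ others in reserve to complete the families required by Definition~\ref{def:polar}.

Rectangularity applied to $t_j$ and $y_j$ gives $z_j=t_j[j:=c(j)]\in\Fail(v)$. The $z_j$ are disjoint over $r$ because $c$ is injective. Start with one of them and, for each remaining $j$ in turn, copy register $j$ from $z_j$. At each step the current configuration is disjoint over $r$ from $z_j$ and the reserve, so we stay in $\Fail(v)$. The result is $c$.\qedhere
\end{enumerate}
\end{proof}

\begin{theorem}\label{thm:rect}
If $S$ is rectangular, then $\Inc_*(S)$ is decidable.
\end{theorem}
\begin{proof}
A finite run of $A$ determines a \emph{node} $(\alpha,X)$, where $\alpha$ is its last configuration and $X$ is the set of states of $B$ reachable on its word. A word $u$ \emph{completes} the node if $A$ accepts $u$ from $\alpha$ and $B$ accepts $u$ from no state in $X$.

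Group $X$ by control state and location, and decompose the groups into rich sets $Y_1,\ldots,Y_l$ by Lemma~\ref{lem:box}. The \emph{shape} of the node consists of the location of $\alpha$ and, for each $Y_i$, its control state and location. There are finitely many shapes. The \emph{type} of a name records which register of $\alpha$ holds it, and for which $i,j$ it occurs in register $j$ of a member of $Y_i$. Put $(\alpha,X)\preceq(\alpha',X')$ if the shapes agree and, for each nonempty type, the second node has at least as many names of that type as the first. By Dickson's lemma, $\preceq$ is a well-quasi-order.

If $(\alpha,X)\preceq(\alpha',X')$, then some permutation $\pi$ satisfies $\pi\alpha=\alpha'$ and $\pi Y_i\seq\bx(Y_i')$ for all $i$. By Lemma~\ref{lem:box}, an instruction word that fails from all of $Y_i'$ fails from all of $\pi Y_i$. Hence if $u$ completes $(\alpha',X')$, then $\pi^{-1}u$ completes $(\alpha,X)$. It follows that, along a shortest counterexample to inclusion, no node is $\preceq$ a later one.

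Explore the tree of runs of $A$, which is finitely branching up to renaming, and abandon a branch once a node is $\preceq$ a later one. The explored part is finite by K\H{o}nig's lemma, and it contains a counterexample if one exists.
\end{proof}

\section{Undecidability of Inclusion}

In all reductions, $A$ describes a set of well-formed words and $B$ searches for a violated test. The words consist of blocks, identified by their labels. At the start, $A$ reads finitely many distinct \emph{constants}, which it keeps. All other names are called \emph{variable}. We reserve $k$ constants as \emph{padding}. There are two main kinds of blocks.
\begin{itemize}
\item A \emph{probe} for a partial configuration $r$ without padding is an instruction word that leads $S$ from its initial configuration to $r$, filled up with padding. Probes exist because all configurations are reachable.
\item A \emph{reply} is an instruction word without padding. It may be interrupted by other blocks.
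\end{itemize}
By simulating $S$, the automaton $A$ can check that a block is a probe for $r$, and that a reply does not fail from $r$, provided it holds the names of $r$. Now consider a relation between probes and later replies that a finite automaton can recognize from the labels. An $S$-automaton $B$ can guess a related pair, issue the probe and the reply, and skip everything else. It rejects a well-formed word iff, for all related pairs, the reply fails from the partial configuration of the probe. We say that $B$ \emph{demands} these failures. A counterexample to inclusion is thus a well-formed word that meets all demands.

The gadgets and numerical bounds chosen below depend only on $S$, so they can be built into the reductions.

\subsection{Functional Dependencies}

Fix $\ell\ge1$. An \emph{entry} $(\tau,\bar x,y)$ consists of one of $2(\ell+3)$ \emph{types} $\tau$, a \emph{key} $\bar x$ of $\ell$ distinct names, and a \emph{value} $y$, which is a name outside $\bar x$. A sequence of entries is \emph{functional} if entries with the same type and key have the same value. It is \emph{tidy} if any two entries of the same type are identical or disjoint.

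\begin{lemma}\label{lem:pcp}
From an instance of Post's correspondence problem one can compute a register automaton that accepts finite sequences of entries, such that the following hold. If the instance is solvable, then a tidy sequence is accepted. If a functional sequence is accepted, then the instance is solvable.
\end{lemma}
\begin{proof}
Let the instance consist of pairs $(f_i,g_i)$ of binary words. The automaton guesses $i_1,\ldots,i_n$ with $n\ge1$. In an interleaved fashion it generates $f_{i_1}\cdots f_{i_n}\#$ on one track and $g_{i_1}\cdots g_{i_n}\#$ on another. It holds a current key for each track, initially the same for both.

For the $\nu$-th symbol of a track it guesses a next key and names $z_0,z_1,z$, all outside the current key. It requires that $z=z_0$ iff the symbol is $0$, and that $z=z_1$ iff the symbol is $1$. It then reads $\ell+3$ entries with the current key, whose values are the components of the next key and $z_0,z_1,z$. The type of an entry is its index among these together with the parity of $\nu$.

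In a functional sequence, the $\nu$-th symbols of the two tracks have the same key by induction on $\nu$. So they have the same $z_0,z_1,z$ and are equal, which gives a solution. Conversely, given a solution, use the same names for the $\nu$-th symbols of both tracks and new names wherever possible. The resulting sequence is tidy.
\end{proof}

From now on we require all names in entries to be variable. To prove $\Inc_*(S)$ undecidable, it suffices to decorate the accepted sequences so that tidy ones can meet all demands, and the demands can be met only if some accepted sequence is functional.

\begin{proposition}\label{prop:nonconvex}
If $S$ is not convex, then $\Inc_*(S)$ is undecidable.
\end{proposition}
\begin{proof}
Take $r\subsetneq s\subsetneq t$ with $r,t\in\Fail(v)$ and $s\notin\Fail(v)$. Passing from $s$ to $t$ one register at a time, we may assume that $t$ adds one register to $s$. Let $\ell$ be the number of registers that $s$ adds to $r$. Write $t[\bar x,y]$ and $v[\bar x,y]$ for the results of renaming the names of $s\setminus r$ to $\bar x$ and the name of $t\setminus s$ to $y$. All other names of $t$ and $v$ become constants.

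Follow each entry $(\tau,\bar x,y)$ by a probe for $t[\bar x,y]$ and the reply $v[\bar x,y]$. Demand that the reply fail from the probes of all earlier entries $(\tau,\bar x',y')$ of the same type. If the two entries are identical or disjoint, the demand holds, because $t\in\Fail(v)$ and $r\in\Fail(v)$, respectively. If $\bar x'=\bar x$ and $y'\ne y$, it is violated, because $y'$ does not occur in the reply and $s\notin\Fail(v)$. Now apply Lemma~\ref{lem:pcp}.
\end{proof}

\subsection{Containers}

In the rest of this section, up to the proof of Theorem~\ref{thm:main}, let $S$ be unbounded. A \emph{flower} consists of a word $v$, a partial configuration $r\notin\Fail(v)$, and extensions $s_1,\ldots,s_n\in\Fail(v)$ of $r$ that are disjoint over $r$, its \emph{petals}. Its \emph{arity} is the largest number of registers added by a petal. There are flowers with arbitrarily many petals. Indeed, apply Lemma~\ref{lem:sunflower} to many minimal elements of some $\Fail(v)$ with the same location and domain; the common part of the sunflower is not in $\Fail(v)$ by minimality.

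Let $m\ge1$ be least such that flowers of arity at most $m$ can have arbitrarily many petals. Choose $d$ such that
\begin{equation}\label{eq:small}
\text{no flower of arity less than $m$ has more than $d$ petals.}
\end{equation}
In a flower of arity $m$, all but at most $d$ petals then add exactly $m$ registers. By the pigeonhole principle and equivariance, we can fix $r$ and a list of $m$ further registers such that there are flowers over $r$ with arbitrarily many petals, all adding these registers.

We make the names of $r$ constants, and identify an injective $m$-tuple $\bar x$ of variable names with the extension of $r$ that holds $\bar x$ in the listed registers. A \emph{container} is a reply that does not fail from $r$. It \emph{catches} $\bar x$ if it fails from $\bar x$. The automaton $A$ can check that a reply is a container. Equivariance gives two facts.
\begin{description}
\item[(C1)] Given finitely many pairwise disjoint tuples and a finite set $Y$ of other variable names, some container catches all the tuples and contains no name from $Y$.
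\item[(C2)] A container that catches $\bar x$ contains a name of $\bar x$.
\end{description}
A counterexample to inclusion may use arbitrary containers, not just those given by (C1). When $m\ge2$, we control them by~\eqref{eq:small}.

\begin{proposition}\label{prop:two}
If $m\ge2$, then $\Inc_*(S)$ is undecidable.
\end{proposition}
\begin{proof}
\begin{enumerate}
\item \emph{Stars.} A \emph{star} is a nonempty finite set of tuples with the same first component, its \emph{centre}. Its other names are its \emph{leaves}. A container catches a star if it catches all its tuples. Call $\lambda$ \emph{attainable} if, for every $n$, some container catches $n$ pairwise disjoint stars with at least $\lambda$ leaves each. By (C1), $m-1\ge1$ is attainable.

Large numbers are not attainable. A star with sufficiently many leaves contains a sunflower of $d+2$ tuples. Their common part includes the centre, and it extends $r$ by between $1$ and $m-1$ registers. A container catching the star fails from this extension, since otherwise the tuples would form a flower contradicting~\eqref{eq:small}. Then $d+1$ disjoint stars of this size would give a flower over $r$ that again contradicts~\eqref{eq:small}.

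Let $\lambda$ be the largest attainable number. There is $e$ such that no container catches more than $e$ pairwise disjoint stars with more than $\lambda$ leaves. Up to renaming there are finitely many stars with exactly $\lambda$ leaves. So for one of them, $\Theta$, any finite family of pairwise disjoint renamed copies of $\Theta$ is caught by some container.

We claim that for every container $v$ there is a set $H_v$ of at most $e(2\lambda+1)$ names with the following property:
\begin{quote}
($*$)\quad If $v$ catches two copies of $\Theta$ that have the same centre and avoid $H_v$, then they have the same set of leaves.
\end{quote}
Indeed, two caught copies with the same centre and different leaves unite to a star with more than $\lambda$ leaves and at most $2\lambda+1$ names. Let $H_v$ consist of the names in a maximal pairwise disjoint family of such unions.

\item \emph{The reduction.} Use Lemma~\ref{lem:pcp} with $\ell=1$, so that there are $8$ types. Put $b=(m^2(d+2))^m$ and $N=16e(2\lambda+1)b+1$. A well-formed word has $N$ \emph{sections}, each an accepted sequence of entries, decorated as follows.
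\begin{itemize}
\item Each entry $(\tau,x,y)$ is followed by a first and a second copy of $\Theta$. Both have centre $x$, and $y$ is their only common leaf. Every tuple of these stars is given by a probe.
\item Each name in these stars gets a \emph{tag}: a probe for a tuple with this name as its first component. The tag is followed by a container in which no name of the tag occurs.
\end{itemize}
After the last section there is a container $v_{\tau,i}$ for each type $\tau$ and each $i\in\{1,2\}$. We demand that $v_{\tau,i}$ catch the $i$-th stars of all entries of type $\tau$, and that the container after a tag catch all tags of all earlier sections.

\item Suppose that there is an accepted tidy sequence. Use $N$ disjoint copies of it as sections. Give identical entries identical stars and equal names identical tags, and choose all additional names to be new. For each $\tau$ and $i$, the $i$-th stars of type $\tau$ are then identical or disjoint. Tags are identical or disjoint too, and disjoint if they belong to different sections. The required containers exist by (C1) and the choice of $\Theta$.

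\item Conversely, suppose that a well-formed word meets all demands. We first show that a name $x$ occurs in stars of at most $b$ sections. Otherwise pick a tag of $x$ from each of $b+1$ sections. These tags are distinct by (C2), so $d+2$ of them form a sunflower, whose common part includes $x$. The container after the last of these $d+2$ tags catches the other $d+1$, but contains no name of the common part. It therefore still fails from each of them when the common part is removed. This is a flower over $r$ contradicting~\eqref{eq:small}.

The sixteen sets $H_{v_{\tau,i}}$ contain at most $16e(2\lambda+1)$ names in total. By the choice of $N$, the stars of some section avoid all of them. Consider two entries of this section with the same type and key. By ($*$), their first stars have the same leaves, and so do their second stars. Hence they have the same value, and the section is functional.\qedhere
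\end{enumerate}
\end{proof}

Now let $m=1$, so that containers catch single names. A container may also contain auxiliary names, and we need to tell these from the names it is meant to hold. A \emph{list} is a container in which some positions with variable names are \emph{marked}. After each unmarked position with a variable name $y$, another container is inserted in which $y$ does not occur. A variable name \emph{passes} the list if it is caught by the main container and by all the inserted ones. The automaton $A$ can check that a block is a list, and $B$ can demand that earlier probes pass it.
\begin{description}
\item[(L1)] A name that passes a list is marked in it.
\item[(L2)] For every finite set $X$ of variable names, there is a list whose marked names are exactly those in $X$ and which all of them pass.
\end{description}
For (L1), apply (C2) to the main container to find an occurrence of the name, and to the inserted containers to see that it is marked. For (L2), take a container that catches $X$, mark all occurrences of names from $X$, and obtain the inserted containers from (C1).

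\begin{proposition}\label{prop:one}
If $m=1$, then $\Inc_\omega(S)$ is undecidable and $\Inc_*(S)$ is not primitive recursive.
\end{proposition}
\begin{proof}
We give a polynomial-time reduction from each problem in Theorem~\ref{thm:dl}. A well-formed word spells an accepting path $t_1t_2\cdots$ of the counter automaton. For each time $i\ge0$ and each counter $j$ it contains a list $\Lambda_{i,j}$, in order of increasing $i$. Every marked position is followed by a probe for its name. Let $X_{i,j}$ be the set of marked names of $\Lambda_{i,j}$. The automaton $A$ checks the following.
\begin{itemize}
\item If $t_{i+1}$ increments $j$, then some name of $X_{i+1,j}$ is not in $X_{i,j}$.
\item If $t_{i+1}$ tests $j$ for zero, then $X_{i,j}=\emptyset$.
\item If $t_{i+1}$ decrements $j$, then the occurrences of one name in $\Lambda_{i,j}$ may be labelled as \emph{exempt}. Otherwise no position of $\Lambda_{i,j}$ is exempt.
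\end{itemize}
We demand that the non-exempt marked names of $\Lambda_{i,j}$ pass $\Lambda_{i+1,j}$. If the demands are met, then by (L1) these names lie in $X_{i+1,j}$, so $n_i(j)=|X_{i,j}|$ defines an accepting run. Conversely, given an accepting run, let $X_{i,j}$ consist of the first $n_i(j)$ names in a fixed enumeration of the variable names. At a decrement, exempt the last of them, if any. The lists exist by (L2).
\end{proof}

\begin{proposition}\label{prop:nonrect}
If $m=1$ and $S$ is not rectangular, then $\Inc_*(S)$ is undecidable.
\end{proposition}
\begin{proof}
The condition for rectangularity is violated for every $D$. By the pigeonhole principle and equivariance, we may assume that all violations use the same partial configuration $r'$, whose names we make constants, and the same register $j$. Let $\ell$ be the number of registers outside $\dom(r')\cup\{j\}$. Then $\ell\ge1$, since otherwise $c_1[j:=c_2(j)]=c_2$. Write $\langle\bar x,y\rangle$ for the extension of $r'$ with $y$ in register $j$ and $\bar x$ in these $\ell$ registers. By equivariance:
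\begin{quote}
($\dagger$)\quad Given pairwise disjoint $(\bar x_1,y_1),\ldots,(\bar x_n,y_n)$ with $n\ge2$, some reply fails from every $\langle\bar x_i,y_i\rangle$ but not from $\langle\bar x_1,y_2\rangle$.
\end{quote}
We use Lemma~\ref{lem:pcp}. Follow each entry $(\tau,\bar x,y)$ by a probe for $\langle\bar x,y\rangle$, a probe for the single name $y$, and a list. At each marked position of the list with a name $z\ne y$, the automaton $A$ requires that $z$ is not in $\bar x$ and is followed by a reply that does not fail from $\langle\bar x,z\rangle$. For every earlier entry $(\tau,\bar x',y')$ of the same type, we demand that $y'$ pass the list and that all these replies fail from $\langle\bar x',y'\rangle$.

Suppose that the demands are met and that $\bar x'=\bar x$ but $y'\ne y$. By (L1), $y'$ is marked in the list. The reply after it does not fail from $\langle\bar x',y'\rangle$, a contradiction. So the sequence is functional.

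Conversely, for a tidy sequence, use (L2) to list the earlier values of type $\tau$. Every listed $z\ne y$ is the value of an entry disjoint from the current one. So ($\dagger$), applied to the entries of type $\tau$, supplies the replies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part~1 is Theorem~\ref{thm:polar}. Suppose that $S$ is not polar. If $S$ is not convex, or is unbounded with $m\ge2$, then $\Inc_*(S)$ is undecidable by Propositions~\ref{prop:nonconvex} and~\ref{prop:two}, and hence so is $\Inc_\omega(S)$. Otherwise $S$ is unbounded with $m=1$, and Proposition~\ref{prop:one} applies. This proves part~2. Together with Proposition~\ref{prop:nonrect}, it also shows that $\Inc_*(S)$ is undecidable if $S$ is neither polar nor rectangular. The converse in part~3 follows from Theorems~\ref{thm:polar} and~\ref{thm:rect}.
\end{proof}

\section{Relation to Name Allocation}\label{sec:relation}

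We finally locate B\"uchi RNNAs within the classification.

\begin{proposition}\label{prop:monotone}
The $\omega$-languages accepted by automata with monotone storage are exactly the data languages of B\"uchi RNNAs.
\end{proposition}
\begin{proof}
One direction follows from Remark~\ref{rem:rnna}, as $\stP_k$ is monotone. For the other, let $B$ be an $S$-automaton with $S$ monotone of degree $k$. Form $\widehat B$ with $k+1$ slots, and let $B'$ be $\widehat B$ read as a $\stP_{k+1}$-automaton as in Remark~\ref{rem:rnna}. We show that $L_\omega(B')=L_\omega(B)$.

Given an accepting run of $B$, read a name currently held by $S$ through its slot. Read any other name as $\nw z$, for a slot $z$ not used for a name held by $S$. This gives an accepting run of $B'$.

Conversely, suppose that $B'$ accepts $w$ along a bar string with decoding $w^\circ$. Then $B$ has an accepting path $\pi$ on $w^\circ$. The word $w$ arises from $w^\circ$ by identifying names. Since all $\ins{use}$ instructions succeed, of any two identified names one has its last occurrence before the first occurrence of the other. Thus each finite prefix of $w$ can be turned into the corresponding prefix of $w^\circ$, up to renaming, by finitely many steps that replace one name by a new one from some position on. For the instructions issued after that position, such a step amounts to removing the name from the current configuration. By monotonicity it preserves failure. Since $\pi$ does not fail on $w^\circ$, it does not fail on $w$.
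\end{proof}

The \emph{product} $S\times T$ runs two storages side by side, with disjoint sets of instructions. Its locations record which names the factors share. The intersection of the languages of an $S$-automaton and a $T$-automaton is accepted by an $(S\times T)$-automaton.

\begin{theorem}\label{thm:products}
There are exactly two maximal product-closed classes of storages $S$ with decidable $\Inc_\omega(S)$: the monotone storages, and the bounded antitone storages.
\end{theorem}
\begin{proof}
A word fails from a partial configuration of a product iff, for one of the factors, its instructions for that factor fail from the induced partial configuration. So products preserve downward and upward closure, and each minimal failing element comes from a minimal failing element of a factor. Hence both classes are closed under products. They consist of polar storages, and they are incomparable, as $\stP_1$ and $\stN_1$ show.

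Now suppose that a product-closed class contains a storage $S$ that is not antitone and a storage $T$ that is not monotone. Choose $r\seq s$ and $v$ for $S$ with $r\in\Fail(v)$ and $s\notin\Fail(v)$. Using disjoint names, choose $r'\seq s'$ and $v'$ for $T$ with $r'\notin\Fail(v')$ and $s'\in\Fail(v')$. In $S\times T$, the word $vv'$ fails from $(r,r')$ and $(s,s')$, but not from $(s,r')$. So $S\times T$ is not convex, and $\Inc_\omega(S\times T)$ is undecidable. A decidable product-closed class is therefore entirely monotone or entirely antitone. All its members are bounded by Theorem~\ref{thm:main}.
\end{proof}

For extensions of B\"uchi RNNAs, we need not admit arbitrary register automata on the left-hand side.

\begin{corollary}
Let $\mathcal S$ be a class of storages containing all $\stP_k$. The $\omega$-language inclusion of $T$-automata in $S$-automata is decidable for all $S,T\in\mathcal S$ iff every member of $\mathcal S$ is polar. If this holds and $\mathcal S$ is closed under products, then its automata accept exactly the data languages of B\"uchi RNNAs.
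\end{corollary}
\begin{proof}
In the reductions for $\Inc_\omega(S)$, the degree of $A$ is bounded in terms of $S$ alone. So by Lemma~\ref{lem:echo} we may take $A$ to be a $\stP_k$-automaton for a fixed $k$, and the first claim follows from Theorem~\ref{thm:main}. Since $\stP_1$ is not antitone, the second follows from Theorem~\ref{thm:products} and Proposition~\ref{prop:monotone}.
\end{proof}

\section{Conclusions and Future Work}

We have determined, for every register storage, whether automata with this storage can serve as specifications with decidable inclusion. Over infinite words, decidability coincides with polarity. Over finite words, polarity marks the border of primitive recursive complexity, and rectangularity accounts for all remaining decidable cases. Name allocation can be extended by phases of inequality tests, but it is maximal once storages are combined in parallel.

Our storages are deterministic and do not guess names, so the classification does not cover specifications with guessing. We also give no algorithm that tests a given storage for polarity or rectangularity. Finally, the proofs use that names carry no structure besides equality, and it would be interesting to find the corresponding classification for ordered data.

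\end{document}
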